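\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\hp}{\widehat{\mathbf{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fl}{\overline{f}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\tod}{\overset{\mathcal{D}}{\longrightarrow}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{A Lindeberg--Feller theorem for branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider branching processes with arbitrary types in an arbitrary varying
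environment. We approximate the law of the population size by an explicit
mixture of exponential laws, and show that a condition of Lindeberg type is
sufficient, and under tightness necessary, for the error to be negligible.
Under this condition, with no moment, irreducibility or mixing assumption,
the limit laws conditioned on survival are exactly the mixtures of
exponential laws, and the limit laws with immigration are exactly those of
Bondesson's class. With finite variances, Kolmogorov's estimate of the
survival probability turns out to be equivalent to Yaglom's exponential
limit law. For regular multitype processes both are equivalent to a law of
large numbers along the spine, and in a nearly degenerate environment the
same law of large numbers characterizes the geometric limit.
\end{abstract}

\section{Introduction}

A branching process with general types in varying environment is built on
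disjoint standard Borel spaces $\T_0, \T_1, \ldots$. An individual of type
$x \in \T_k$ lives in generation $k$ and, independently of the others, gives
birth to a \emph{litter} $F = (y_1, \ldots, y_\xi)$. This is a finite,
possibly empty, list of children with types in $\T_{k+1}$, whose law is an
arbitrary measurable function of $x$. As a type determines its generation,
reproduction may change with time. We start from one ancestor of type
$o \in \T_0$ and study
\begin{equation} \label{eq:X}
X = \sum_{|v| = N} g(v),
\end{equation}
where the sum is over the individuals of generation $N \geq 1$, and
$g(v) \in [0,\infty)$ is a measurable function of the type of $v$. For
$g \equiv 1$ this is the population size. We write $\p_x$ and $\p_F$ when
the process starts from one individual of type $x$, or from the litter $F$.
We always assume $\p(X > 0) > 0$.

For the generation sizes $X_n$ of a critical Galton--Watson process with
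finite positive variance, Kolmogorov's estimate reads
$\p(X_n > 0) \sim 2 (\E X_n)^2 / \E X_n^2$, and by Yaglom's theorem $X_n/n$
given $X_n > 0$ is asymptotically exponential \cite[Section I.9]{AN}. For one
type in varying environment such results are due to Jagers \cite{Jagers} and
Kersting \cite{Kersting}, and for sequences of environments, under a
Lindeberg condition, to Boenkost, Foutel-Rodier and Schertzer \cite{BFS}.
Kevei and Kubatovics \cite{KK} showed that if the offspring laws slowly
degenerate, then the limit is geometric, and is compound-Poisson in the
presence of immigration.

With several types, the exponential limit was proved by Dolgopyat et
al.~\cite{DHKP} for finitely many types in a uniformly positive varying
environment, and by Harris et al.~\cite{HHKW} for homogeneous processes with
uniform Perron--Frobenius asymptotics. These hypotheses make a line of
descent forget its type quickly. Beyond them, the results we know concern
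particular models. The limit may be exponential, as for the occupation of a
site by a planar branching random walk \cite{BCL}, or it may not, as for
decomposable processes \cite{FN}.

Here we ask which laws can occur in general, and when the limit is the
exponential one. We consider a sequence $X_n$ of variables of the form
\eqref{eq:X}, in which the types, the reproduction laws, $N$ and $g$ may all
depend on $n$. Put $q_n = \p(X_n > 0)$, and let $b_n > 0$ be norming
constants. Since one litter can produce any law, some negligibility has to
be required. We use the following condition.
\begin{itemize}
\item[(L)] For every $\varepsilon > 0$, the probability that a litter $F$ with
$\p_F(X_n > \varepsilon b_n) > \varepsilon$ is born is $o(q_n)$.
\end{itemize}

In Theorem \ref{thm:approx} we attach to every variable \eqref{eq:X} a
mixture of exponential laws, and bound the error from both sides. Theorem
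\ref{thm:LF} shows that (L) is the exact condition for this approximation.
It also shows that under (L) the conditional limit laws are precisely the
mixtures of exponential laws, all of which occur already with two types, and
it gives the asymptotics of $q_n$. By Theorem \ref{thm:KY}, under (L)
Kolmogorov's estimate and Yaglom's theorem imply each other. Theorems
\ref{thm:regular} and \ref{thm:geom} give explicit necessary and sufficient
conditions for the exponential and the geometric limit of multitype
processes, without irreducibility or mixing. Theorem \ref{thm:imm} treats
immigration.

Several earlier ideas are used. Comparison with linear fractional functions
is classical for one type, see Agresti \cite{Agresti} and the shape function
of \cite{Kersting}. For percolation on a tree, Lyons \cite{Lyons} proved that
the survival probability lies between a capacity and twice that capacity,
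and Marchal \cite{Marchal} sharpened the upper bound. Inequalities
\eqref{eq:lyons} and \eqref{eq:marchal} below are the counterparts of theirs.
The spine is that of Lyons, Pemantle and Peres \cite{LPP}. Mixtures of
exponential laws were used to prove exponential limits for reversible Markov
chains by Keilson \cite{Keilson}. Our main observation is that the recursion
for the capacity preserves complete Bernstein functions, and becomes
asymptotically exact under (L).

The results are stated in Section \ref{sec:results} and proved in Section
\ref{sec:proofs}.

\section{Main results} \label{sec:results}

\subsection{Approximation by a mixture of exponential laws}

Let $\pi(z) = 2z/(2+z)$, an increasing bijection from $[0,\infty)$ onto
$[0,2)$. For $\lambda > 0$ define, backwards from generation $N$,
\begin{equation} \label{eq:rec}
\begin{gathered}
w_x = \pi(\lambda g(x)) \quad (x \in \T_N), \\
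w_F = \pi \Big( \sum_{j=1}^{\xi} \pi^{-1}(w_{y_j}) \Big), \qquad
w_x = \E_x w_F \quad (x \in \T_k, \ k < N).
\end{gathered}
\end{equation}
With $1 - e^{-z}$ in place of $\pi(z)$, the same recursion produces
$u_x = 1 - \E_x e^{-\lambda X}$ and $u_F = 1 - \E_F e^{-\lambda X}$. Put
$W(\lambda) = w_o$ and $U(\lambda) = u_o$. Let $B(\lambda, \eta)$ be the event
that a litter with $u_F > \eta$ is born.

The \emph{line} $\omega_v$ of an individual $v$ of generation $N$ is the list
of the $N$ litters that contain $v$ or an ancestor of $v$, with that member
marked. For a measurable function $L \geq 0$ on lines put
$X_L = \sum_{|v| = N} g(v) L(\omega_v)$. We call $L$ a \emph{weight} if it is
bounded and $\E X_L^2 < \infty$. The \emph{capacity}
\[
\Capa = \sup \left\{ \frac{(\E X_L)^2}{\E X_L^2} :
L \text{ is a weight}, \ \E X_L > 0 \right\}
\]
is the best lower bound on $\p(X>0)$ given by the weighted second moment
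method.

\begin{theorem} \label{thm:approx}
For every variable \eqref{eq:X} there is a unique measure $\mu$ on
$(0,\infty)$ such that
\begin{equation} \label{eq:mix}
W(\lambda) = \int \frac{\lambda t}{1 + \lambda t} \, \mu(\dd t),
\quad \lambda > 0,
\end{equation}
and its total mass is $2 \Capa$. For all $\lambda > 0$ and $\eta \in (0,1]$,
with $B = B(\lambda,\eta)$,
\begin{equation} \label{eq:main}
\frac{\eta^3}{12} \, \E [ e^{-\lambda X} ; B ]
\leq W(\lambda) - U(\lambda) \leq \eta \, U(\lambda) + 2 \p(B).
\end{equation}
\end{theorem}

Throughout, $\ee$ is a standard exponential variable, independent of
everything else. The integrand in \eqref{eq:mix} is
$1 - \E e^{-\lambda t \ee}$. Thus \eqref{eq:main} compares the law of $X$ on
$(0,\infty)$ with $\int \law(t \ee) \, \mu(\dd t)$, where $\law$ denotes the
law. Since $B(\lambda,1)$ is empty, we have $U \leq W \leq 2U$, and letting
$\lambda \to \infty$ gives the bounds of Lyons in our setting:
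\begin{equation} \label{eq:lyons}
\Capa \leq \p(X > 0) \leq 2 \Capa.
\end{equation}

\subsection{Yaglom-type limit theorems} \label{ssec:Yaglom}

Let $U_n$, $W_n$, $\mu_n$ and $\Capa_n$ belong to $X_n$, and let $\Theta_n$
have law $\mu_n / (2 \Capa_n)$.

\begin{theorem} \label{thm:LF}
\begin{itemize}
\item[(a)] Condition (L) implies
\begin{equation} \label{eq:approx}
W_n(\lambda/b_n) - U_n(\lambda/b_n) = o(q_n) \quad
\text{for every } \lambda > 0.
\end{equation}
If the laws $\law(X_n/b_n | X_n > 0)$ are tight, then \eqref{eq:approx}
implies (L).
\item[(b)] Under (L), every limit in distribution of $\law(X_n/b_n | X_n > 0)$
has the form $\law(\Theta \ee)$ with a random variable $\Theta \geq 0$.
\item[(c)] Assume (L), and let $\Theta > 0$ a.s. Then
$\law(X_n/b_n | X_n > 0) \tod \law(\Theta \ee)$ if and only if
$\Theta_n / b_n \tod \Theta$, and in this case $q_n \sim 2 \Capa_n$.
\item[(d)] Every law $\law(\Theta \ee)$ with $\Theta \geq 0$ is the limit in
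(b) for a sequence of processes with two types in each generation and
$g \equiv 1$.
\end{itemize}
\end{theorem}

In particular, on $(0,\infty)$ every limit has a completely monotone density.

\begin{example} \label{ex:BRW}
Take a critical branching random walk whose number of children $\xi$ has a
fixed law with finite variance. The motion is arbitrary. Let $N = b_n = n$
and $0 \leq g \leq 1$. By Markov's inequality, a litter as in (L) has more
than $\varepsilon^2 n$ members, and the expected number of such litters is
$n \p(\xi > \varepsilon^2 n) = o(1/n)$. So (L) holds whenever
$\liminf n q_n > 0$.
\end{example}

\begin{theorem} \label{thm:KY}
Assume that $\E X_n^2 < \infty$ and that (L) holds with
\begin{equation} \label{eq:bn}
b_n = \frac{\E X_n^2}{2 \E X_n}.
\end{equation}
Then $\liminf_{n \to \infty} q_n \E X_n^2 / (\E X_n)^2 \geq 2$, and the
following are equivalent:
\begin{itemize}
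\item[(i)] $q_n \sim 2 (\E X_n)^2 / \E X_n^2$;
\item[(ii)] $\law(X_n / b_n | X_n > 0) \tod \law(\ee)$;
\item[(iii)] $\Capa_n \sim (\E X_n)^2 / \E X_n^2$.
\end{itemize}
\end{theorem}

So Yaglom's theorem holds exactly when weights do not asymptotically improve
the second moment method.

\subsection{Multitype processes in a fixed environment} \label{ssec:fixed}

Now let $X_n$ be the size of generation $n$ of one process. Put
$m_n = \E X_n$ and, for a given $n$, $h(x) = \E_x X_n$. The \emph{spine} is
the Markov chain $x_0 = o, x_1, \ldots, x_n$, with law $\hp$, whose transition
operator is
\[
Q \phi(x) = \frac{1}{h(x)} \E_x \sum_{j} h(y_j) \phi(y_j).
\]
Define
\[
V_n = \sum_{k=0}^{n-1} \sigma(x_k), \qquad
\sigma(x) = \frac{1}{h(x)} \E_x \sum_{i \neq j} h(y_i) h(y_j).
\]
Only the first two moments of the litters enter here. In the critical regime
we assume that there are $C < \infty$, numbers $\kappa_k > 0$, and a finite
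function $\rho(r) \downarrow 0$ as $r \to \infty$, such that for all
$k \leq n$ and $x, y \in \T_k$
\begin{itemize}
\item[(A1)] $\E_x X_n \leq C \, \E_y X_n$ and $\E_x \xi \geq 1/C$;
\item[(A2)] $\p_x(\xi \geq 2) \geq \kappa_k$ and
$\E_x[\xi^2; \xi \geq r] \leq \kappa_k \rho(r)$ for $r \geq 2$;
\item[(A3)] $\Gamma_n := \sum_{j<n} \kappa_j / m_j \to \infty$ and
$m_n \Gamma_n \to \infty$.
\end{itemize}
Condition (A3) corresponds to criticality in the sense of \cite{Kersting}.

\begin{theorem} \label{thm:regular}
Under (A1)--(A3), condition (L) holds with \eqref{eq:bn}, and (i)--(iii) are
equivalent to each of the following:
\begin{itemize}
\item[(iv)] $\law(X_n / b_n' | X_n > 0) \tod \law(\ee)$ for some $b_n' > 0$;
\item[(v)] $\Var V_n = o( (\hE V_n)^2 )$ under $\hp$.
\end{itemize}
If also $\E_x[\xi^3; \xi \geq 2] \leq C \kappa_k$ for $x \in \T_k$, then they
are equivalent to
\begin{itemize}
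\item[(vi)] $\E X_n \, \E X_n^3 / (\E X_n^2)^2 \to 3/2$.
\end{itemize}
\end{theorem}

\begin{remark}
For one type $V_n$ is deterministic. Suppose, as in \cite{DHKP}, that there is
a fixed finite number of types, $\kappa_k$ is constant, and the entries of
the mean matrices are bounded away from $0$. Then so are the transition
probabilities of the spine, its correlations decay exponentially, and (v)
follows from \eqref{eq:orders} below. Condition (vi) says that three moments
determine the limit, in the spirit of the fourth moment theorem of Nualart
and Peccati \cite{NP}.
\end{remark}

\begin{example}
Take two types, coded by $\pm 1$, with bounded offspring numbers of mean $1$
and different positive variances. Each child in generation $k$ independently
takes the type opposite to its parent's with probability $p_k$, where
$1/2 \geq p_1 \geq p_2 \geq \ldots > 0$. Then (A1)--(A3) hold, $h \equiv 1$,
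and
\[
\Cov(x_j, x_k) = \Var x_j \prod_{i=j+1}^k (1 - 2p_i), \qquad
\Var x_j \geq \Var x_1 > 0 \quad (1 \leq j \leq k).
\]
Hence $\Var V_n = O(n/p_n)$ and $\Var V_{2n} \geq c n^2 (1 - 2p_n)^n$ for some
$c > 0$. So the limit is exponential if and only if $n p_n \to \infty$.
\end{example}

We turn to the nearly degenerate regime of \cite{KK}. Let $f_x$ be the
generating function of $\xi$ under $\p_x$, and $\fl_x$ its mean. Suppose that
under $\p_x$ the types of the children are iid and independent of $\xi$, and
that for some $C < \infty$ and $\kappa_k \in (0,1)$
\begin{itemize}
\item[(D1)] $\kappa_k \to 0$, $\sum_k \kappa_k = \infty$, and
$1/C \leq \fl_x \leq 1 - \kappa_k$ for $x \in \T_k$;
\item[(D2)] $\sup_{x \in \T_k} f_x''(1) \leq C \kappa_k$ and
$\sup_{x \in \T_k} f_x'''(1) = o(\kappa_k)$.
\end{itemize}
By $\mathrm{Geom}(p)$ we mean the geometric law on $\{1,2,\ldots\}$ with mean
$1/p$.

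\begin{theorem} \label{thm:geom}
Under these assumptions the laws $\law(X_n | X_n > 0)$ are tight, and all
their limit points are mixtures of geometric laws. For $\nu \geq 0$, they
converge to $\mathrm{Geom}(2/(2+\nu))$ if and only if $V_n \to \nu$ in
$\hp$-probability.
\end{theorem}

\begin{remark}
For one type, $V_n \to \nu$ by the Toeplitz lemma whenever
$f_x''(1)/(1 - \fl_x) \to \nu$ along the generations. For $\nu > 0$ this gives
\cite[Theorem 1]{KK}.
\end{remark}

\subsection{Branching processes with immigration}

Regard each group of immigrants as the litter of a fictitious ancestor. The
size of a process with independent immigration is then a sum
$Y_n = X_{n,1} + \ldots + X_{n,k_n}$ of independent variables of the form
\eqref{eq:X}. For arbitrary such sums we assume the following.
\begin{itemize}
\item[(L$'$)] For every $\varepsilon > 0$, the probability that for some $j$ a
litter with $\p_F(X_{n,j} > \varepsilon b_n) > \varepsilon$ is born in the
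$j$th process tends to $0$.
\end{itemize}

\begin{theorem} \label{thm:imm}
Under (L$'$), $Y_n / b_n \tod Y$ if and only if
$\sum_j W_{n,j}(\lambda/b_n) \to - \log \E e^{-\lambda Y}$ for all
$\lambda > 0$. The possible limits are exactly the laws with
\begin{equation} \label{eq:bond}
\E e^{-\lambda Y} = \exp \left\{ - d \lambda -
\int_{(0,\infty)} \frac{\lambda t}{1 + \lambda t} \, \mu(\dd t) \right\},
\end{equation}
where $d \geq 0$ and $\int \min(1,t) \, \mu(\dd t) < \infty$.
\end{theorem}

\begin{remark}
These laws form Bondesson's class: they are the infinitely divisible laws on
$[0,\infty)$ with a completely monotone L\'evy density
\cite[Chapter 9]{SSV}. By Example \ref{ex:BRW}, (L$'$) holds for $n$
independent critical branching random walks. Hence the integral of a bounded
continuous function $g \geq 0$ against super-Brownian motion at a fixed time
has such a law.
\end{remark}

\section{Proofs} \label{sec:proofs}

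\subsection{Preparation}

A \emph{complete Bernstein function} (CBF) is a function
\begin{equation} \label{eq:CBF}
f(\lambda) = c + d \lambda + \int_{(0,\infty)}
\frac{\lambda t}{1 + \lambda t} \, \mu(\dd t), \quad \lambda > 0,
\end{equation}
with $c, d \geq 0$ and $\int \min(1,t) \, \mu(\dd t) < \infty$. We use the
following facts from \cite[Chapters 6 and 7]{SSV}. The triple $(c,d,\mu)$ is
unique. A function $f \geq 0$ on $(0,\infty)$ is a CBF if and only if it
extends analytically to $\mathbb{C} \setminus (-\infty,0]$ with
$\operatorname{Im} f \geq 0$ in the upper half-plane. A finite pointwise limit
of CBFs is a CBF.

\begin{lemma} \label{lemma:CBF}
(a) If $f$ is a CBF, $r \in \R$, and $1 + r f > 0$ on $(0,\infty)$, then
$f/(1 + rf)$ is a CBF.

(b) If $f$ is a random CBF and $\E f$ is finite, then $\E f$ is a CBF.
\end{lemma}

\begin{proof}
(a) We may assume that $f$ is not constant. Then it maps the open upper and
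lower half-planes into themselves, and so does
$\zeta \mapsto \zeta/(1 + r \zeta)$. In particular $1 + rf$ has no zero in the
slit plane.

(b) The averages of iid copies of $f$ converge a.s.~to $\E f$ at all rational
points. They are monotone, and $\E f$ is concave, hence continuous. So they
converge everywhere.
\end{proof}

For $s,t \in [0,1]$ put $s * t = s + t - st$, and for $s, t \in [0,2)$ put
\begin{equation} \label{eq:oplus}
s \oplus t = \pi \big( \pi^{-1}(s) + \pi^{-1}(t) \big)
= \frac{s + t - st}{1 - st/4}.
\end{equation}
Both operations are associative and nondecreasing in each argument. We have
$u_F = u_{y_1} * \cdots * u_{y_\xi}$ and $w_F = \bigoplus_j w_{y_j}$.

\begin{lemma} \label{lemma:oplus}
(a) If $s_j \in [0,1]$, then $\bigoplus_{j \leq k} s_j \geq s_1 * \cdots * s_k$.

(b) If $s_j \in [0,1)$, $s_1 * \cdots * s_k \leq \eta \leq 1$ and
$a = 1 + \eta$, then
$\bigoplus_{j \leq k} (a s_j) \leq a \, (s_1 * \cdots * s_k)$.

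(c) If $r_j, s_j, t_j \in [0,2)$ and $r_j \leq s_j + t_j$, then
$\bigoplus_{j \leq k} r_j \leq \bigoplus_{j \leq k} s_j +
\bigoplus_{j \leq k} t_j$.
\end{lemma}

\begin{proof}
By induction it suffices to take $k = 2$. Part (a) is clear from
\eqref{eq:oplus}. In (b), with $v = s_1 * s_2$,
\[
(a s_1) \oplus (a s_2) = a \, \frac{v - \eta s_1 s_2}{1 - a^2 s_1 s_2/4}
\leq a v,
\]
because $a^2 v / 4 \leq \eta$. In (c) we may assume $r_j = s_j + t_j$. We have
\[
r_1 \oplus r_2 = \max_{\alpha, \beta \geq 0}
\left\{ r_1 \alpha (2 - \alpha) + r_2 \beta (2 - \beta)
- r_1 r_2 \alpha \beta \right\}.
\]
Indeed, the quadratic is concave since $r_1 r_2 < 4$, and it is stationary at
$(\alpha, \beta) = (1 - r_2/2, \, 1 - r_1/2)/(1 - r_1 r_2/4)$, where its value
is $r_1 \alpha + r_2 \beta$. For fixed $\alpha, \beta \geq 0$ the expression in
braces is subadditive in $(r_1, r_2)$, and hence so is the maximum.
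\end{proof}

For a line $\omega$, let $F_1, \ldots, F_N$ be its litters and
$x_1, \ldots, x_N$ the types of the marked members. The unmarked members are
called \emph{siblings}. Let $\p^\omega$ be the law of the family tree obtained
from $\omega$ by letting the siblings start independent processes.
Conditioning on $\omega_v$ and summing over $v$, we get for every function
$Z \geq 0$ of the family tree
\begin{equation} \label{eq:palm}
\E [ Z X_L ] = \E X_{L \bar Z}, \qquad \text{where }
\bar Z(\omega) = \E^\omega Z.
\end{equation}

If $m = \E X < \infty$, then $\hE L = \E X_L / m$ defines a law $\hp$ on lines.
Put $h(x) = \E_x X$. Under $\hp$, given the line up to $x_k = x$, the next
litter and its marked index $i$ have law $\p_x(\dd F) \, h(y_i)/h(x)$. So
$(x_k)$ is the spine of Subsection \ref{ssec:fixed}. Let $\Delta_k$ be the sum
of $h$ over the siblings in $F_k$. Then by \eqref{eq:palm}
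\begin{equation} \label{eq:S}
S(\omega) := \E^\omega X = g(x_N) + \sum_{k=1}^N \Delta_k, \qquad
\hE S = \frac{\E X^2}{m}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:approx}}

Fix $\lambda > 0$ and $\eta \in (0,1]$, and write $z_x = \pi^{-1}(w_x)$ and
$z_F = \pi^{-1}(w_F) = \sum_j z_{y_j}$. Call a litter \emph{large} if
$u_F > \eta$. Under $\p_F$ the initial litter counts as born, so that
$\p_F(B) = 1$ if $F$ is large.

\begin{lemma} \label{lemma:compare}
If $\alpha$ is a type or a litter, then
\begin{equation} \label{eq:marchal}
z_\alpha \geq - \log (1 - u_\alpha).
\end{equation}
If $\alpha$ is a litter or a type of a generation $k < N$, then
\begin{equation} \label{eq:main2}
\frac{\eta^3}{12} \, \E_\alpha [ e^{-\lambda X}; B ] \leq w_\alpha - u_\alpha
\leq \eta u_\alpha + 2 \p_\alpha(B).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(u) = \pi(z)$, where $z = -\log(1-u)$. The derivative
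$\psi'(u) = e^z / (1 + z/2)^2$ is increasing and at least $1$. So $\psi$ is
convex and $u \leq \pi(z)$. Moreover,
\[
\psi'(u) \geq \left( 1 + \frac{z^2/8}{1 + z/2} \right)^2
\geq 1 + \frac{\pi(z)^2}{4} \geq 1 + \frac{u^2}{4}.
\]
Also $u \geq z/(1+z)$, whence $u + u^2 \geq z(1+2z)/(1+z)^2 \geq \pi(z)$.
Therefore
\begin{equation} \label{eq:psi}
u + u^3/12 \leq \psi(u) \leq u + u^2.
\end{equation}

All three inequalities are proved by backward induction. Inequality
\eqref{eq:marchal} says $w_\alpha \geq \psi(u_\alpha)$, and is an equality on
$\T_N$. It passes from the members of a litter to the litter by summation, and
from the litter to the parent by Jensen's inequality. Both inequalities in
\eqref{eq:main2} pass from the litter to the parent by taking expectations. It
remains to deduce them for a litter $F$ from those for its members.

With $\gamma = \eta^3/12$, the lower bound reads
\[
w_\alpha \geq 1 - \E_\alpha [ e^{-\lambda X} (1 - \gamma \ind_B) ].
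\]
It holds on $\T_N$, where $B$ is empty. If $F$ is large, then
$w_F \geq \psi(u_F) \geq u_F + \gamma$, which suffices. Otherwise $B$ is the
union of the corresponding events $B_j$ for the independent processes started
by the members. By Lemma \ref{lemma:oplus}(a),
\[
w_F \geq 1 - \E_F \Big[ e^{-\lambda X} \prod_j (1 - \gamma \ind_{B_j}) \Big]
\geq 1 - \E_F [ e^{-\lambda X} (1 - \gamma \ind_B) ].
\]

The upper bound is trivial for large $F$, as $w_F < 2$. Otherwise
$u_{y_j} \leq \eta$ for all $j$, and
$w_{y_j} \leq (1 + \eta) u_{y_j} + 2 \p_{y_j}(B)$. This holds by
\eqref{eq:psi} in generation $N$, and by induction in earlier generations. Put
$t_j = (w_{y_j} - (1+\eta) u_{y_j})_+$, so that $t_j / 2 \leq \p_{y_j}(B)$. We
apply Lemma \ref{lemma:oplus}(c), and then (b) twice, the second time with $1$
in place of $\eta$:
\[
w_F \leq \bigoplus_j \big( (1 + \eta) u_{y_j} \big) + \bigoplus_j t_j
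\leq (1 + \eta) u_F + 2 \Big( \frac{t_1}{2} * \cdots * \frac{t_\xi}{2} \Big).
\]
By independence, the last term is at most $2 \p_F(B)$.
\end{proof}

Along a line define $\Pi_0 = 1$,
\begin{equation} \label{eq:Lstar}
\Pi_k = \prod_{i=1}^k \frac{2 + z_{x_i}}{2 + z_{F_i}}, \qquad
M = \lambda \, \Pi_N \, \frac{2}{2 + z_{x_N}} \leq \lambda.
\end{equation}

\begin{lemma} \label{lemma:var}
The function $M$ is a weight, $\E X_M^2 \leq 2 W(\lambda)$, and for every line
\begin{equation} \label{eq:EL}
\tfrac12 \E^\omega X_M + M(\omega)/\lambda = 1.
\end{equation}
Moreover, with the maximum taken over all weights,
\begin{equation} \label{eq:var}
W(\lambda) = \max_L \,
\E \left[ 2 X_L - \tfrac12 X_L^2 - \lambda^{-1} X_{L^2} \right].
\end{equation}
\end{lemma}

\begin{proof}
We have $g(x_N) M = \Pi_N w_{x_N}$. For a member $y$ of a litter $F$,
\[
\frac{2 + z_y}{2 + z_F} \, w_y = \frac{2 z_y}{2 + z_F},
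\]
and these numbers sum to $w_F$. So, by backward induction, the descendants of
an individual of type $x$ in generation $k$ contribute $\Pi_k w_x$ to $X_M$ in
conditional mean, with $\Pi_k$ computed along its ancestry. In particular
$\E X_M = W(\lambda)$. Under $\p^\omega$, the siblings in $F_k$ contribute in
mean
\[
\Pi_{k-1} \frac{2 (z_{F_k} - z_{x_k})}{2 + z_{F_k}} = 2 (\Pi_{k-1} - \Pi_k),
\]
and the last marked individual contributes
$\Pi_N w_{x_N} = 2 (\Pi_N - M/\lambda)$. The sum telescopes, which gives
\eqref{eq:EL}. By \eqref{eq:palm} it follows that for every $L \geq 0$
\[
\tfrac12 \E [X_L X_M] + \lambda^{-1} \E X_{LM} = \E X_L.
\]
With $L = M$ we get
$\frac12 \E X_M^2 + \lambda^{-1} \E X_{M^2} = W(\lambda)$. Hence, for a weight
$L$, the expectation in \eqref{eq:var} equals
\[
W(\lambda) - \tfrac12 \E (X_L - X_M)^2 - \lambda^{-1} \E X_{(L - M)^2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
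Inequality \eqref{eq:main} is \eqref{eq:main2} with $\alpha = o$. The maps
$\pi$ and $\pi^{-1}$ are those of Lemma \ref{lemma:CBF}(a) with $r = \pm 1/2$.
So every step of \eqref{eq:rec} preserves CBFs, and $W$ is a CBF. As
$W \leq 2U$, it is bounded and $W(0+) = 0$, so $c = d = 0$ in \eqref{eq:CBF}.
By \eqref{eq:var}, the mass of $\mu$ is
\[
\sup_{\lambda > 0} W(\lambda) = \sup_L \E [ 2 X_L - \tfrac12 X_L^2 ] = 2 \Capa,
\]
where in the last step we optimized over the multiples of each $L$.
\end{proof}

\subsection{Proofs of Subsection \ref{ssec:Yaglom}}

Inequality \eqref{eq:main} loses its precision as $\lambda \to \infty$, so the
capacity needs a separate bound.

\begin{lemma} \label{lemma:cap}
For $\lambda > 0$ and $\delta \in (0,1)$, with $B = B(\lambda, 1/2)$,
\[
(1 - \delta) \sqrt{\Capa} \leq \sqrt{W(\lambda)/2}
+ \delta^{-3} \sqrt{\E [ e^{-2 \lambda X}; X > 0 ]} + \sqrt{\p(B)}.
\]
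\end{lemma}

\begin{proof}
Let $Z = \frac12 X_M + \delta^{-3} e^{-\lambda X} \ind(X > 0) + \ind_B$. We
claim that $\E^\omega Z \geq 1 - \delta$ for every line with $g(x_N) > 0$. This
is clear if some $u_{F_k} > 1/2$. Otherwise \eqref{eq:main2} with $\eta = 1$
gives $w_{F_k} \leq 1$, that is $z_{F_k} \leq 2$, for all $k$. Using
$1 - t \leq e^{-t}$ in each factor of \eqref{eq:Lstar}, and then
\eqref{eq:marchal}, we get
\[
\frac{M}{\lambda} \leq \exp \Big\{ - \frac14 \Big( \lambda g(x_N) +
\sum_{\text{siblings } y} z_y \Big) \Big\}
\leq \big( \E^\omega e^{-\lambda X} \big)^{1/4}
\leq \delta + \delta^{-3} \E^\omega e^{-\lambda X}.
\]
As $X > 0$ under $\p^\omega$, the claim follows from \eqref{eq:EL}. Now
\eqref{eq:palm} gives, for every weight,
\[
(1 - \delta) \E X_L \leq \E [Z X_L] \leq (\E Z^2)^{1/2} (\E X_L^2)^{1/2}.
\]
We conclude by Minkowski's inequality and $\E X_M^2 \leq 2 W(\lambda)$.
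\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LF}]
In (a)--(c) we divide $g$ by $b_n$, and so assume $b_n = 1$.

(a) For every litter,
\begin{equation} \label{eq:uF}
(1 - e^{-\lambda \varepsilon}) \, \p_F(X_n > \varepsilon) \leq u_F
\leq \lambda \varepsilon + \p_F(X_n > \varepsilon).
\end{equation}
So (L) holds if and only if $\p(B(\lambda,\eta)) = o(q_n)$ for all $\lambda$
and $\eta$. Since $U_n \leq q_n$, the upper bound in \eqref{eq:main} shows that
(L) implies \eqref{eq:approx}. Conversely, for $K > 0$,
\[
\p(B) \leq e^{\lambda K} \E [ e^{-\lambda X_n}; B ]
+ q_n \p(X_n > K | X_n > 0).
\]
Under \eqref{eq:approx} the first term is $o(q_n)$, by the lower bound in
\eqref{eq:main}. Let $K \to \infty$ and use tightness.

(b) Let $Y$ have the limit law. By (a),
$W_n(\lambda)/q_n \to 1 - \E e^{-\lambda Y}$. So the limit is a CBF. It is
bounded by $1$ and vanishes at $0+$. Hence it has the form \eqref{eq:mix} with
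a measure of mass at most $1$. Placing the missing mass at $0$, we obtain the
law of $\Theta$.

(c) Put $R(\lambda) = 1 - \E e^{-\lambda \Theta \ee}$, so that $R(\infty) = 1$.
Convergence of the conditional laws means $U_n / q_n \to R$. By the uniqueness
in \eqref{eq:CBF}, $\Theta_n \tod \Theta$ is equivalent to
$\Theta_n \ee \tod \Theta \ee$, that is, to $W_n / (2 \Capa_n) \to R$. In view
of (a), it suffices to show that each of the two implies $q_n \sim 2 \Capa_n$.
Recall that $q_n \leq 2 \Capa_n$.

If $W_n / (2 \Capa_n) \to R$, then
$q_n \geq U_n(\lambda) = W_n(\lambda) - o(q_n)$ gives
$\liminf q_n / (2 \Capa_n) \geq R(\lambda)$, and we let $\lambda \to \infty$.
If $U_n / q_n \to R$, then Lemma \ref{lemma:cap} gives
\[
(1 - \delta) \limsup_{n \to \infty} \sqrt{\Capa_n / q_n}
\leq \sqrt{1/2} + \delta^{-3} \sqrt{1 - R(2\lambda)}.
\]
Let $\lambda \to \infty$, and then $\delta \to 0$.

(d) First let $\Theta$ take $r$ values, all positive. We expand $R_1 = R$ into
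a Stieltjes continued fraction. Suppose that $R_i$ has the form \eqref{eq:mix}
with $r - i + 1$ atoms, and put $a_i = 1/R_i(\infty)$. By Lemma
\ref{lemma:CBF}, $R_i/(1 - a_i R_i)$ is a CBF. It is rational, has the same
degree as $R_i$, vanishes at $0$, and has a pole at infinity. So it equals
$c_i \lambda + R_{i+1}(\lambda)$, where $c_i > 0$ and $R_{i+1}$ has the form
\eqref{eq:mix} with $r - i$ atoms. Thus $a_1 = 1$, $R_{r+1} = 0$, and
\[
\frac{1}{R_i(\lambda)} = a_i + \frac{1}{c_i \lambda + R_{i+1}(\lambda)},
\quad i = 1, \ldots, r.
\]

The $n$th process starts from type 1 and has $r$ stages. An individual of type
2 always has one child, of type 2. In the first $\lfloor a_i n \rfloor$
generations of stage $i$, type 1 has children of type 1, with generating
function $1/(2-s)$. In one more generation it has a Poisson$(c_i)$ number of
children of type 2 and, if $i < r$, one child of type 1. Let $X_n$ be the
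final size, and let $u_i$ be the value of $1 - \E e^{-\lambda X_n/n}$ starting
from type 1 at the beginning of stage $i$. With $u_{r+1} = 0$,
\[
\frac{1}{u_i} = \lfloor a_i n \rfloor +
\frac{1}{1 - (1 - u_{i+1}) \exp \{ - c_i (1 - e^{-\lambda/n}) \}}.
\]
Hence $n u_i \to R_i(\lambda)$. The same formula with $\lambda = \infty$ gives
$n q_n \to 1$. So $\law(X_n/n | X_n > 0) \tod \law(\Theta \ee)$. The means
$\E_x X_n$ are uniformly bounded, the expected total number of individuals of
type 1 is $O(n)$, and the litter sizes have exponential tails. So (L) holds
with $b_n = n$, as in Example \ref{ex:BRW}.

A general $\Theta \geq 0$ is a limit in law of such variables $\Theta^{(j)}$.
For each $j$ choose $n$ so large that the conditional law is within L\'evy
distance $1/j$ of $\law(\Theta^{(j)} \ee)$, that $q_n \leq 1/j$, and that the
probability in (L) with $\varepsilon = 1/j$ is at most $q_n/j$. These
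processes form the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KY}]
Again assume $b_n = 1$, and put $m_n = \E X_n$, so that $\E X_n^2 = 2 m_n$. The
constant weight $\lambda/(1+\lambda)$ in \eqref{eq:var} gives
\begin{equation} \label{eq:const}
W_n(\lambda) \geq m_n \frac{\lambda}{1 + \lambda}.
\end{equation}
By \eqref{eq:approx}, $W_n(\lambda) \leq (1 + o(1)) q_n$. Letting
$\lambda \to \infty$, we get $\liminf q_n/m_n \geq 1$, which is the first
statement. So (i), that is $q_n \sim m_n$, follows from (ii) by Fatou's lemma,
and from (iii) by \eqref{eq:lyons}.

Assume (i). The conditional means tend to $1$, so the conditional laws are
tight. By Theorem \ref{thm:LF}(b), a subsequential limit is
$\law(\Theta \ee)$, and $\E \Theta \leq 1$ by Fatou's lemma. By
\eqref{eq:approx} and \eqref{eq:const} with $\lambda = 1$, we have
$\E [\Theta/(1 + \Theta)] \geq 1/2$. Since $t/(1+t)$ is strictly increasing and
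strictly concave, $\Theta = 1$ a.s. This proves (ii). Then
$2 \Capa_n \sim q_n$ by Theorem \ref{thm:LF}(c), and (iii) follows.
\end{proof}

\subsection{Proofs of Subsection \ref{ssec:fixed}}

The next lemma connects $W$ with the spine.

\begin{lemma} \label{lemma:spine}
If $\E X^2 < \infty$, then for $\lambda > 0$ and $\beta \geq 0$
\[
\hE \frac{\lambda}{1 + \lambda S/2} \leq \frac{W(\lambda)}{m}
\leq \frac{\beta^2}{2} \hE S + \lambda \, \hE (1 - \beta S/2)_+^2.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality $X_L^2 \leq X \cdot X_{L^2}$, so
$\E X_L^2 \leq m \hE [S L^2]$ by \eqref{eq:palm}. The lower bound follows by
taking $L = \lambda/(1 + \lambda S/2)$ in \eqref{eq:var}. For the upper bound
put $D = (1 - \beta S/2)_+$. Since $2 \leq \beta S + 2D$,
\[
2 \E X_L \leq \beta \E [X X_L] + 2 m \hE [L D].
\]
Insert this into \eqref{eq:var}, and use
$\beta X X_L - X_L^2/2 \leq \beta^2 X^2/2$ and
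$2 L D - L^2/\lambda \leq \lambda D^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Below $c$ and $C$ are positive constants that depend only on the assumptions
and may change from line to line, and $\asymp$ means equality up to such
constants.

\emph{Orders of magnitude.} Put $a_k = m_n/m_k$. By (A1), $h \asymp a_k$ on
$\T_k$. By (A1) and (A2), $\E_x \xi \asymp 1$, so $a_{k+1} \asymp a_k$. Hence
$\sigma \asymp \kappa_k a_k$ on $\T_k$. Under $\hp$, the conditional mean of
$\Delta_{k+1}$ given the line up to generation $k$ is $\sigma(x_k)$. So
\eqref{eq:S} gives $2 b_n = 1 + \hE V_n$, and by (A3)
\begin{equation} \label{eq:orders}
V_n \asymp b_n \asymp \sum_{k<n} \kappa_k a_k = m_n \Gamma_n \to \infty,
\qquad a^* := \max_{k \leq n} a_k = o(b_n).
\end{equation}
For the last relation note that $a_k / (m_n \Gamma_n) = 1/(m_k \Gamma_n)$ tends
to $0$ for fixed $k$, and is at most $1/(m_k \Gamma_k)$. Thus (v) is equivalent
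to $V_n / (2 b_n) \to 1$ in probability.

Under $\hp$ the conditional law of $F_{k+1}$ has density at most $C \xi$ with
respect to $\p_{x_k}$, and $\Delta_{k+1} \leq C a_k (\xi - 1)$. Split
$\Delta_{k+1}$ according to whether $\xi < r$ or $\xi \geq r$. The first part
has conditional second moment at most $C r a^* \sigma(x_k)$, and the second has
conditional mean at most $C \rho(r) \kappa_k a_k$. By the orthogonality of
martingale differences,
\begin{equation} \label{eq:mart}
\max_{j \leq n} \hE \Big| \sum_{k<j} (\Delta_{k+1} - \sigma(x_k)) \Big|
\leq C \inf_{r \geq 2} \big( \sqrt{r a^* b_n} + \rho(r) b_n \big) = o(b_n).
\end{equation}
In particular $T_n := S/(2 b_n)$, which has mean $1$, satisfies
$T_n - V_n/(2b_n) \to 0$ in $L^1$.

\emph{Condition (L).} By Markov's inequality, a litter as in (L) with parent in
generation $k$ has at least $r_k = c \varepsilon^2 b_n / a_k$ members, and
$r^* = \min_k r_k \to \infty$. The expected number of such litters is at most
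\[
\sum_{k<n} m_k \frac{\kappa_k \rho(r^*)}{r_k^2}
\leq \frac{C \rho(r^*)}{\varepsilon^4} \, \frac{m_n}{b_n}.
\]
This is $o(q_n)$, because $q_n \geq m_n^2 / \E X_n^2 = m_n/(2 b_n)$.

\emph{A rough survival bound.} Let
$\theta_k = \sup_{x \in \T_k} \p_x(X_n > 0)/h(x)$, so that
$0 < \theta_k \leq C/a_k$. For a litter of $x \in \T_k$ put
$p_j = \min(1, \theta_{k+1} h(y_j)) \geq c \theta_{k+1} a_k$. Then
\[
\begin{split}
\p_x(X_n > 0) & \leq \E_x \Big[ 1 - \prod_j (1 - p_j) \Big]
\leq \E_x \Big[ \sum_j p_j - p_1 p_2 \ind(\xi \geq 2) \Big] \\
& \leq \theta_{k+1} h(x) (1 - c \kappa_k a_k \theta_{k+1}).
\end{split}
\]
Hence $1/\theta_k \geq 1/\theta_{k+1} + c \kappa_k a_k$, and
\begin{equation} \label{eq:rough}
\theta_j \leq C \Big( \sum_{k=j}^{n-1} \kappa_k a_k \Big)^{-1}.
\end{equation}
With $j = 0$ we see that $q_n \asymp m_n / b_n$.

\emph{(i) and (ii) imply (v).} By \eqref{eq:approx} they give
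$b_n W_n(1/b_n)/m_n \to 1/2$. So $\limsup \hE (1 + T_n)^{-1} \leq 1/2$ by Lemma
\ref{lemma:spine}. Since $\hE T_n = 1$ and
\[
\frac{1}{1+t} = \frac12 - \frac{t-1}{4} + \frac{(t-1)^2}{4(1+t)},
\]
we get $T_n \to 1$ in probability, and (v) follows.

\emph{(v) implies (i).} Fix a small $\varepsilon > 0$. By \eqref{eq:orders} we
can choose $j = j_n \geq 1$ with
$\sum_{k=j}^{n-1} \kappa_k a_k \sim \varepsilon b_n$. By \eqref{eq:rough},
$\lambda := 2 \theta_j \leq C/(\varepsilon b_n)$. So for large $n$ and
$x \in \T_j$ we have $\theta_j h(x) \leq 1/2$, and therefore
$\p_x(X_n = 0) \geq e^{-\lambda h(x)}$.

The variable $X' = \sum_{|v| = j} h(v)$ has the form \eqref{eq:X}, and we mark
its quantities by a prime. It is a conditional expectation of $X_n$, so
$\E X' = m_n$ and $\hE S' \leq 2 b_n$. Its law on lines is the restriction of
$\hp$ to the first $j$ generations, and
$S' = h(x_j) + \sum_{k \leq j} \Delta_k$. By Theorem \ref{thm:approx} and Lemma
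\ref{lemma:spine} with $\beta = 1/b_n$,
\[
q_n \leq 1 - \E e^{-\lambda X'} \leq W'(\lambda) \leq \frac{m_n}{b_n}
\Big[ 1 + \frac{C}{\varepsilon} \, \hE \Big( 1 - \frac{S'}{2 b_n} \Big)_+^2
\Big].
\]
By \eqref{eq:mart} and (v), $S'/(2b_n) \geq 1 - C \varepsilon$ with probability
tending to $1$. Thus $\limsup q_n b_n/m_n \leq 1 + C \varepsilon$. As
$\varepsilon$ is arbitrary, (i) follows from the first statement of Theorem
\ref{thm:KY}.

\emph{(iv) is equivalent to (ii).} Assume (iv). Given $X_n > 0$, the first two
moments of $X_n/b_n$ are of order $1$. By the Markov and Paley--Zygmund
inequalities, $b_n'/b_n$ stays away from $0$ and $\infty$. Pass to a
subsequence along which $b_n'/b_n \to t$ and $q_n b_n/m_n \to s$. By
\eqref{eq:approx}, $b_n W_n(\lambda/b_n)/m_n \to s \lambda t/(1 + \lambda t)$.
As $V_n/b_n$ is bounded,
$\limsup \hE (1 - \lambda T_n)_+^2 \leq 1 - 2\lambda + C \lambda^2$. So Lemma
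\ref{lemma:spine}, applied at $\lambda/b_n$ with $\beta = \lambda/b_n$, and
Jensen's inequality give
\[
\frac{\lambda}{1 + \lambda} \leq \frac{s \lambda t}{1 + \lambda t}
\leq \lambda - \lambda^2 + C \lambda^3.
\]
Expanding at $\lambda = 0$, we find $st = st^2 = 1$. So $t = 1$, and (ii)
holds. The converse is trivial.

\emph{(vi) is equivalent to (v).} We count the ordered triples $(v_1,v_2,v_3)$
in generation $n$, with repetitions allowed. Call a triple \emph{flat} if its
three pairs have the same most recent common ancestor. In any other triple
exactly one pair has a later common ancestor than the other two, and by
symmetry this pair includes $v_1$ in two thirds of these triples.

Fix $v_1$ and its line. The latter triples are those in which $v_2$ and $v_3$
leave the line in different generations, where $v_1$ itself counts as leaving
in generation $n+1$. Under $\p^\omega$ their mean number is $S^2 - G$, where
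$G = 1 + \sum_k \Delta_k^2$. In a flat triple either $v_1 = v_2 = v_3$, or
$v_2$ and $v_3$ descend from two different siblings in one litter. So the mean
number of flat triples is at most $G$. Consequently
\[
\Big| \frac{\E X_n^3}{m_n} - \frac32 \hE S^2 \Big| \leq \frac32 \hE G.
\]
Under the third moment assumption,
$\hE G \leq 1 + C \sum_k \kappa_k a_k^2 = o(b_n^2)$. By orthogonality, also
$\hE (S - 1 - V_n)^2 \leq \hE G$. Therefore
\[
\frac{\E X_n \, \E X_n^3}{(\E X_n^2)^2} = \frac{\E X_n^3}{4 b_n^2 m_n}
= \frac32 \Big( 1 + \frac{\Var V_n}{4 b_n^2} \Big) + o(1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
We use the shape function
\[
\varphi_x(s) = \frac{1}{1 - f_x(s)} - \frac{1}{\fl_x (1-s)}, \qquad
\varphi_x(1) = \frac{f_x''(1)}{2 \fl_x^2}.
\]
By \cite[Lemma 1]{Kersting}, $0 \leq \varphi_x \leq 2 \varphi_x(1)$ on $[0,1]$.
So $\delta_k = \sup_{x \in \T_k} \sup_s |\varphi_x(s) - \varphi_x(1)|$ is
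finite. As in \cite{KK}, we have $\delta_k = o(\kappa_k)$. Indeed, with
$p = 1 - s$, Taylor's formula gives $1 - f_x(s) = p (\fl_x - p a)$, where
$a \geq 0$ and $0 \leq f_x''(1)/2 - a \leq f_x'''(1)/6$, and then
$\varphi_x(s) = a / (\fl_x (\fl_x - p a))$.

Since the types of the children are iid, $\sigma(x) = 2 h(x) \varphi_x(1)$. On
$\T_k$ we have $h \leq h_{k,n} := \prod_{j=k}^{n-1} (1 - \kappa_j)$. Moreover
$\sum_{k<n} \kappa_k h_{k,n} \leq 1$, and $h_{k,n} \to 0$ for fixed $k$. Hence
the $V_n$ are uniformly bounded, and $\sum_{k<n} h_{k,n} \delta_k \to 0$.

For $p \in (0,1]$ put $\phi(x) = (1 - \E_x (1-p)^{X_n})/h(x) \in (0,p]$. Then
$\phi = p$ on $\T_n$, and by the definition of $\varphi_x$
\[
\phi(x) = \frac{Q \phi(x)}{1 + h(x) \varphi_x(s_x) \, Q \phi(x)}
\]
for some $s_x \in [0,1)$. For every $p > 0$ define $\tilde \phi$ by the same
recursion, with $\sigma(x)/2$ in place of $h(x) \varphi_x(s_x)$. Write
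$\phi_n(p)$ and $\tilde \phi_n(p)$ for the values at $o$. On
$[0,1] \times [0,\infty)$ the map $(y,r) \mapsto y/(1 + ry)$ is $1$-Lipschitz
in each variable, so
\[
\sup_{0 < p \leq 1} | \phi_n(p) - \tilde \phi_n(p) |
\leq \sum_{k<n} h_{k,n} \delta_k \to 0.
\]

By Lemma \ref{lemma:CBF}, $\tilde \phi_n$ is a CBF. The map
$y \mapsto y/(1+ry)$ is increasing and concave, and equals
$y - r y^2 + r^2 y^3 + O(y^4)$. So backward induction gives
\[
\tilde \phi_n(1) \geq \hE \frac{1}{1 + V_n/2}, \qquad
\tilde \phi_n(p) = p - p^2 \, \hE \frac{V_n}{2} + p^3 \, \hE \frac{V_n^2}{4}
+ O(p^4) \quad (p \downarrow 0).
\]
Comparing the expansion with \eqref{eq:CBF}, we see that
$\tilde \phi_n(p) = \int p (1 + tp)^{-1} \tau_n(\dd t)$, where $\tau_n$ is a
probability measure on $[0,\infty)$ with the same first two moments as
$V_n/2$. In particular $(\tau_n)$ is tight. If $\tau_n \to \tau$ weakly along a
subsequence, then the means converge too, and
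\[
1 - \E [ (1-p)^{X_n} | X_n > 0 ] = \frac{\phi_n(p)}{\phi_n(1)} \to
\frac{\int p (1 + tp)^{-1} \tau(\dd t)}{\int (1 + t)^{-1} \tau(\dd t)}.
\]
The limit corresponds to the mixture of the laws $\mathrm{Geom}(1/(1+t))$ with
mixing measure proportional to $\tau(\dd t)/(1+t)$. This proves the first
statement.

By analyticity and the uniqueness in \eqref{eq:CBF}, the conditional laws
converge to $\mathrm{Geom}(2/(2+\nu))$ if and only if $\tau_n$ converges to the
point mass at $\nu/2$. If $V_n \to \nu$, this holds by the equality of moments.
Conversely, if it holds, then $\hE V_n \to \nu$ and
$\limsup \hE (1 + V_n/2)^{-1} \leq (1 + \nu/2)^{-1}$. By strict convexity,
$V_n \to \nu$ in probability.
\end{proof}

\subsection{Proof of Theorem \ref{thm:imm}}

\begin{proof}[Proof of Theorem \ref{thm:imm}]
Assume $b_n = 1$, and fix $\lambda$ and $\eta$. Let $\beta_{n,j}$ be the
probability of $B(\lambda,\eta)$ in the $j$th process. By (L$'$),
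\eqref{eq:uF} and independence, $\prod_j (1 - \beta_{n,j}) \to 1$, so
$\sum_j \beta_{n,j} \to 0$. Conditioning on the first litter gives
$U_{n,j}(\lambda) \leq \eta + \beta_{n,j}$. As $\eta$ is arbitrary,
$\max_j U_{n,j}(\lambda) \to 0$, and
\[
- \log \E e^{-\lambda Y_n} = (1 + o(1)) \sum_j U_{n,j}(\lambda).
\]
By \eqref{eq:main}, for every $\eta$,
\[
\sum_j U_{n,j}(\lambda) \leq \sum_j W_{n,j}(\lambda)
\leq (1 + \eta) \sum_j U_{n,j}(\lambda) + o(1).
\]
This proves the criterion. It also shows that $- \log \E e^{-\lambda Y}$ is a
pointwise limit of CBFs. Since it vanishes at $0+$, we obtain \eqref{eq:bond}.

For the converse, first let $d = 0$ and let $\mu$ have finite mass $a > 0$.
Take the processes constructed for Theorem \ref{thm:LF}(d), where $\Theta$ has
law $\mu/a$. They satisfy $q_n \to 0$. The sums of $\lfloor a/q_n \rfloor$
independent copies satisfy (L$'$), and converge after norming to the law
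\eqref{eq:bond}. Every exponent in \eqref{eq:bond} is a pointwise limit of
exponents of this special kind, so a diagonal choice, as in the proof of
Theorem \ref{thm:LF}(d), gives the general case.
\end{proof}

\end{document}
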